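\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\bfH}{\mathbf H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The compressible Euler equations in a physical vacuum: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved that the physical vacuum problem for the compressible Euler equations is locally well-posed, in the sense of Hadamard, in weighted Sobolev spaces of low regularity. We give a short proof of their theorem, in every dimension, for every adiabatic exponent, and for the full range of real Sobolev indices. We also recover their energy estimates and continuation criterion. The proof uses no elliptic estimates, no vorticity equation and no linear theory for degenerate systems.
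\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a gas with density $\rho$, velocity $v$ and pressure $\rho^{\kappa+1}$, $\kappa>0$, which fills a moving region $\Omega_t\subset\R^d$ and is surrounded by vacuum. The boundary $\Gamma_t$ is a \emph{physical vacuum} boundary if the square of the sound speed is comparable to the distance to $\Gamma_t$. Ifrim and Tataru \cite{IT} built a complete low regularity theory for this problem. Here we obtain their results by an elementary argument, which rests on four observations.

\begin{itemize}
\item[a)] Ordinary spatial derivatives satisfy a \emph{pointwise energy identity}, with an energy density that is a sum of three squares.
\item[b)] If the gas is allowed to \emph{evaporate} slowly, a level set of the density close to the vacuum becomes a supersonic outflow boundary. Regular solutions then come from the classical theory of symmetric hyperbolic systems.
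\item[c)] Two solutions can be compared by their \emph{relative energy}, if at each point the denser one is taken as the reference.
\item[d)] Regularity at frequency $2^h$ can be measured \emph{in the interior}, at distance $4^{-h}$ from the boundary, where nearby domains cannot be told apart.
\end{itemize}

\subsection{The good variables}
In terms of $r=\frac{\kappa+1}{\kappa}\rho^\kappa$ and $D_t=\partial_t+v\cdot\nabla$, the Euler equations read
\begin{equation}\label{euler}
D_tr+\kappa r\dv v=0,\qquad D_tv+\nabla r=0\qquad\text{in }\Omega_t=\{r>0\}.
\end{equation}
We write $u=(r,v)$ and $\alpha=1/\kappa$, and we extend $r$ by zero outside the gas.

A \emph{state} is a pair $u=(r,v)$ on a bounded Lipschitz domain $\Omega$, not necessarily connected, where $r$ is Lipschitz and comparable to $d_\Omega(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$. Boundedness is no restriction, since a uniformly nondegenerate state with finite energy has a bounded domain. A state is \emph{smooth} if $\Gamma=\partial\Omega$ is smooth and $u\in C^\infty(\bar\Omega)$. We quantify the geometry as follows.

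\begin{definition}
Let $M\ge2$, and let $X:\R^d\to\R^d$ satisfy $|X|\le1$ and $\Lip X\le M$. We call $r$, or $u$, \emph{$(M,X)$-admissible} if $\Omega\subset B(0,M)$, $M^{-1}d_\Omega\le r\le Md_\Omega$, and
\[
x+\ell e\in\Omega\qquad\text{whenever}\quad x\in\bar\Omega,\quad 0<\ell\le 1/M,\quad |e-X(x)|\le 1/M .
\]
\end{definition}

Every state is admissible for some $(M,X)$, as one sees by patching the vertical directions of a Lipschitz atlas with a partition of unity.

\subsection{Function spaces and control parameters}
For a pair $f=(f_1,f_2)$, a set $U\subset\Omega$ and an integer $n\geq1$, let
\begin{equation}\label{norm}
\|f\|_{0,U}^2=\int_U r^{\alpha-1}\big(|f_1|^2+r|f_2|^2\big)\,dx,\qquad
\|f\|_{n,U}^2=\|f\|_{0,U}^2+\|r^{n/2}\nabla^nf\|_{0,U}^2 .
\end{equation}
We omit $U$ when $U=\Omega$, and denote the resulting spaces by $\H^n$. By Hardy's inequality these norms also control the intermediate derivatives, so they are equivalent to those of \cite{IT}. As in that paper, the spaces $\H^s$ with real $s$ are defined by interpolation,
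\[
\H^s=(\H^0,\H^N)_{s/N,2},\qquad 0<s<N,
\]
with norm $\|\cdot\|_s$. Lemma~\ref{l:integer} checks that this is consistent with \eqref{norm} and independent of $N$. The phase space $\bfH^s$ consists of the states with $u\in\H^s$. Its topology is that of \cite[Definition 2.6]{IT}, which we use in the following form.

\begin{definition}\label{d:conv}
We say that $u_n\to u$ in $\bfH^s$ if these states are admissible with a common $(M,X)$ for large $n$, if $r_n\to r$ uniformly, and if for each $\epsilon>0$ there is $g\in C^\infty(\R^d)$ with
\[
\|u-g\|_{\H^s(\Omega)}\le\epsilon,\qquad \limsup_{n\to\infty}\|u_n-g\|_{\H^s(\Omega_n)}\le\epsilon .
\]
\end{definition}

In the range of $s$ considered below, this includes $C^1$ convergence on the common domain, by Corollary~\ref{c:embed}. The control parameters are
\[
A=\|\nabla r\|_{L^\infty}+\|v\|_{L^\infty},\qquad
B=\Lip v+\esssup_{x,y\in\Omega}\frac{|\nabla r(x)-\nabla r(y)|}{r(x)^{\frac12}+r(y)^{\frac12}+|x-y|^{\frac12}} .
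\]
Our $A$ is bounded on finite time intervals whenever the one in \cite{IT} is, because $D_tv=-\nabla r$. The Lipschitz constant is taken with respect to the Euclidean distance. It is controlled by $\|\nabla v\|_{L^\infty}+A$ unless the boundary approaches self-contact, which is also excluded in \cite{IT}.

A \emph{solution} is a pair $(r,v)$, with $r$ continuous on $[0,T]\times\R^d$ and $v$ continuous on $\{r>0\}$, which satisfies \eqref{euler} in distributions, has a state as its initial value, and has $A\in L^\infty_t$ and $\Lip v\in L^1_t$.

\subsection{The main results}
We start with uniqueness. The distance functional of \cite{IT} is, up to a constant in the second term,
\[
D(u_1,u_2)=\int_{\Omega_1\cap\Omega_2}(r_1+r_2)^{\alpha-1}\big((r_1-r_2)^2+(r_1+r_2)|v_1-v_2|^2\big)\,dx .
\]

\begin{theorem}[Uniqueness and stability]\label{t:unique}
a) For each initial state there is at most one solution with $v\in C^1_x$.

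b) Let $u_1,u_2$ be solutions on $[0,T]$ which at each time are $(M,X)$-admissible with a common $X$. Suppose that initially $\|r_1-r_2\|_{L^\infty}\le c(M)$, a small constant. Then
\[
D(u_1(t),u_2(t))\le C\,D(u_1(0),u_2(0)),
\]
where $C$ depends on $M$, $T$, and the bounds for $A$, $\int\Lip v\,dt$ and $\|v\|_{C_x^{1/2}}$ for the two solutions.
\end{theorem}

Unlike \cite[Theorems 1 and 5]{IT}, this requires no H\"older condition on $\nabla r$. The main theorem is \cite[Theorem 2]{IT}, where $s$ is written as $2k$.

\begin{theorem}[Well-posedness]\label{t:lwp}
Let $s$ be a real number with
\begin{equation}\label{range}
s>d+2+\frac1\kappa .
\end{equation}
For each $(M,X)$-admissible $u_0\in\bfH^s$ with $\|u_0\|_s\le L$ there is a solution $u\in C([0,T];\bfH^s)$ with data $u_0$, where $T=T(M,L)>0$. It is unique, and depends on the data in a weakly Lipschitz way, in the sense of Theorem~\ref{t:unique}. If $u_{0,n}\to u_0$ in $\bfH^s$, then the solutions exist on a common interval, on which $u_n(t_n)\to u(t)$ in $\bfH^s$ whenever $t_n\to t$.
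\end{theorem}

The two remaining results of \cite{IT} come out of the same argument.

\begin{theorem}[Energy estimates]\label{t:energy}
For each integer $n\geq0$ there is an energy $E_n\approx\|u\|_n^2$ such that smooth $(M,X)$-admissible solutions satisfy $\frac{d}{dt}E_n\lesssim_M BE_n$.
\end{theorem}

\begin{theorem}[Continuation]\label{t:cont}
The solutions in Theorem~\ref{t:lwp} extend past any finite time $T$ for which $A\in L^\infty(0,T)$ and $B\in L^1(0,T)$.
\end{theorem}

\subsection{Historical comments}
Regular solutions in three dimensions were constructed in Lagrangian coordinates by Coutand and Shkoller \cite{CS}, through a degenerate parabolic regularization, and by Jang and Masmoudi \cite{JM}, through an iteration involving a degenerate elliptic problem. The idea of raising the weight by one with each derivative is due to \cite{JM}. There it is applied to normal derivatives of the flow map, and is combined with a separate estimate for the curl. Our energy is an Eulerian relative of theirs.

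The Eulerian theory of \cite{IT} uses material derivatives, good unknowns and degenerate elliptic estimates for the energy. It uses a time discretization with a carefully designed regularization for existence, and a boundary layer analysis for uniqueness. Liu and Luo \cite{LL} extended this method to nonisentropic flows. From \cite{IT} we take the spaces, the parameter $B$, the use of Hardy's inequality for a cubic error in the difference bound, and the plan of comparing a rough solution, and its control parameters, with those of regularized solutions. That plan goes back to Bona and Smith \cite{BS}; see \cite{ABITZ} for an abstract version.

The relative energy method is due to Dafermos \cite{Da} and DiPerna \cite{Di}. Luo, Xin and Zeng \cite{LXZ} applied it to the physical vacuum for $\kappa\le1$ and $C^2$ boundaries, by extending the solutions into the vacuum. As noted in \cite{LL}, their extension is not available at the present regularity. Our symmetrized version needs none. The interior $K$-functional is modeled on the main-part moduli of Ditzian and Totik \cite{DT}, and our product estimate uses pointwise interpolation in the manner of Maz'ya and Shaposhnikova \cite{MS}.

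\subsection{An outline of the paper}
Section~\ref{s:spaces} studies the spaces at a fixed time. Sections~\ref{s:diff} and \ref{s:energy} contain the two a priori estimates. Regular solutions are constructed in Section~\ref{s:regular}. In Section~\ref{s:rough}, a single propagation estimate yields existence, continuous dependence and continuation for rough data.

We use no earlier result on the vacuum problem. The outside tools are Hardy's inequality, the Hardy--Littlewood maximal theorem, averaged Taylor polynomials, Stein's extension theorem, and local existence for symmetric hyperbolic systems on a torus.

\section{Function spaces}\label{s:spaces}

Fix $s$ as in \eqref{range} and an integer $N>s+2$, and put
\[
\theta=s-d-2-\alpha>0 .
\]
Implicit constants may depend on $d,\kappa,s,N,M$ and on the number of derivatives. When one component of a pair is considered, $r^a$ denotes its weight, so $a=\alpha-1$ or $a=\alpha$. The integer $h$ is always at least a large $h_1=h_1(M)$, and
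\[
\Omega_h=\{d_\Omega>4^{-h}\},\qquad R_h=r+4^{-h},\qquad \ell_h=2^{-h}R_h^{1/2}.
\]
Note that $4^{-h}\le\ell_h\le R_h$.

\subsection{Admissible domains}
Near a boundary point $x_0$, on a scale depending only on $M$, every $(M,X)$-admissible domain lies above a Lipschitz graph in the direction $X(x_0)$. The same is true of the intersection of two such domains, and of $\Omega_h$, which is an intersection of translates of $\Omega$. This has two standard consequences, with uniform constants. The first is Hardy's inequality, proved by integrating along vertical lines:
\begin{equation}\label{hardy}
\int_\Omega r^{\gamma}|f|^p\,dx\lesssim\int_\Omega r^{\gamma+p}\big(|\nabla f|^p+|f|^p\big)\,dx,\qquad\gamma>-1,\quad p\ge1 .
\end{equation}
The second is Stein's theorem \cite[Chapter VI]{St}: there is one linear extension operator which is bounded from $W^{m,p}$ of the domain to $W^{m,p}(\R^d)$, for all integers $m\ge0$ and all $1\le p\le\infty$.

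\begin{lemma}\label{l:geom}
Let $r$ be $(M,X)$-admissible. Suppose that $r'\circ\Phi=(1+\zeta)r$, where $\|\Phi-\mathrm{id}\|_{W^{1,\infty}(\R^d)}$ and $\|\zeta\|_{L^\infty}$ are small in terms of $M$. Then $r'$ is $(2M,X)$-admissible.

In particular, there is $\eta_0(M)>0$ such that a solution with $(M,X)$-admissible data stays $(2M,X)$-admissible while $\int(\|v\|_{L^\infty}+\Lip v)\,dt\le\eta_0$.
\end{lemma}

\begin{proof}
The map $\Phi$ changes distances by a factor close to $1$, and $\Phi^{-1}(\Phi(x)+\ell e)=x+\ell e'$ with $e'$ close to $e$. This gives the first claim. For the second, let $\Phi_t$ be the flow of a Lipschitz extension of $v$, and use $|D_tr|\lesssim r\Lip v$.
\end{proof}

If $v\in C^1_x$, then $\Phi_t$ is bi-Lipschitz and of class $C^1$ on $\bar\Omega_0$. So $\Omega_t$ remains a Lipschitz domain with $r\approx d_{\Omega_t}$, for as long as $\|v\|_{L^\infty}+\Lip v$ is integrable.

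\subsection{Pointwise bounds}
For $x\in\bar\Omega$ and $0<\ell\le\ell_0:=1/(2M)$, let $B_{x,\ell}$ be the ball with center $x+\ell X(x)$ and radius $\ell/(2M)$. Let $C_{x,\ell}$ be the convex hull of $x$ and $B_{x,\ell}$. Admissibility gives
\begin{equation}\label{cone}
r(y)\gtrsim r(x)+|x-y|\quad\text{in }C_{x,\ell},\qquad r(y)\approx r(x)+\ell\quad\text{in }B_{x,\ell}.
\end{equation}
Let $Pf=P_{x,\ell}f$ be the Taylor polynomial of $f$ of degree less than $n$, averaged over $B_{x,\ell}$. The linear map $P$ fixes the polynomials of degree less than $n$, and for $j<n$ one has \cite[Chapter 4]{BrS}
\begin{equation}\label{taylor}
|\nabla^jPf(x)|\lesssim\ell^{-j}\fint_{B_{x,\ell}}|f|\,dy,\qquad
|\nabla^j(f-Pf)(x)|\lesssim\int_{C_{x,\ell}}|x-y|^{n-j-d}|\nabla^nf|\,dy .
\end{equation}
Subtracting a constant or an affine function from $f$, we obtain from the first bound
\begin{equation}\label{taylor-u}
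|\nabla^jPv(x)|\lesssim B\ell^{1-j}\quad(j\ge1),\qquad
|\nabla^jPr(x)|\lesssim B\ell^{1-j}(r(x)+\ell)^{\frac12}\quad(j\ge2).
\end{equation}

\begin{lemma}\label{l:point}
a) If $n>2j+d+\alpha$, then $\|f\|_{C^j(\bar\Omega)}\lesssim\|f\|_n$.

b) Let $j\le2$, $n=N$ and $\ell=\ell_h(x)$. For any pairs $f,g$, the pair $F=f-P_{x,\ell}\,g$ satisfies, at the point $x$,
\begin{equation}\label{bern}
R_h^{-\frac12}|\nabla^jF_1|+|\nabla^jF_2|\lesssim2^{(d+\alpha)h}\ell_h^{-j}\big(\|f-g\|_{0,B_{x,\ell}}+2^{-hN}\|f\|_N\big).
\end{equation}
\end{lemma}

\begin{proof}
If $n>2j+d+\alpha$, then by Cauchy--Schwarz and \eqref{cone} the remainder in \eqref{taylor} is at most a constant times
\[
\|f\|_n\Big(\int_0^{2\ell}\frac{\tau^{2n-2j-d-1}}{(r+\tau)^{a+n}}\,d\tau\Big)^{\frac12}\lesssim\ell^{\,n-j-\frac d2}(r+\ell)^{-\frac{a+n}2}\|f\|_n .
\]
Taking $\ell=\ell_0$ gives (a). For (b), write $F=(f-Pf)+P(f-g)$. Since $r+\ell_h\approx R_h$, each component of $\nabla^jF(x)$ is bounded by $\ell_h^{-j-d/2}R_h^{-a/2}$ times the bracket in \eqref{bern}. Finally $\ell_h^{-d/2}R_h^{-\alpha/2}\le2^{(d+\alpha)h}$.
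\end{proof}

\subsection{Regularization}
We measure regularity by the \emph{interior $K$-functional} and its tail,
\[
K_h(f)=\inf_g\big(\|f-g\|_{0,\Omega_h}+2^{-hN}\|g\|_{N,\Omega_h}\big),\qquad\bar K_h(f)=\sum_{j\ge h}K_j(f).
\]
Choose a function in $C^\infty(\bar\Omega_h)$ which attains the infimum up to a factor $2$. Let $g_h\in C^\infty(\R^d)$ be its Stein extension from $\Omega_h$.

\begin{proposition}\label{p:approx}
For $f\in\H^0$ we have
\begin{equation}\label{approx}
\|f-g_h\|_0\lesssim\bar K_h,\qquad\|g_h\|_N\lesssim2^{hN}K_h,
\end{equation}
and, for each component, $\|R_h^{(a+N)/2}\nabla^Ng_h\|_{L^2(\R^d)}\lesssim2^{hN}K_h$. Moreover
\begin{equation}\label{equiv}
\|f\|_s^2\approx\sum_{h\geq h_1}4^{hs}K_h^2,\qquad\|f-g_h\|_s^2\lesssim\sum_{j\ge h}4^{js}K_j^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=4^{-h}$ and consider one component. Since $r\gtrsim\delta$ in $\Omega_h$, Stein's theorem gives
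\begin{equation}\label{ext}
\|\nabla^Ng_h\|_{L^2(\R^d)}^2\lesssim\delta^{-a-N}\|g_h\|_{N,\Omega_h}^2\lesssim\delta^{-a-2N}K_h^2 .
\end{equation}
As $R_h\approx r$ in $\Omega_h$ and $R_h\approx\delta$ elsewhere, the weighted bound for $\nabla^Ng_h$ follows.

On a vertical line, with $z$ the height above $\Gamma$, Taylor's formula gives
\[
\sup_{0<z<C\delta}|F|^2\lesssim\delta^{-1}\int_{C\delta}^{2C\delta}|F|^2\,dz+\delta^{2N-1}\int_0^{2C\delta}|\partial_z^NF|^2\,dz .
\]
We multiply by $z^a$, which is integrable, and integrate over the boundary layer. This yields
\[
\int_\Omega r^a|F|^2\,dx\lesssim\int_{\Omega_h}r^a|F|^2\,dx+\delta^{a+2N}\|\nabla^NF\|_{L^2(\R^d)}^2 .
\]
Taking $F=g_h$ and using \eqref{ext} completes the bound for $\|g_h\|_N$. Taking $F=g_{h+1}-g_h$ gives
\begin{equation}\label{pieces}
\|g_{h+1}-g_h\|_0+2^{-hN}\|g_{h+1}-g_h\|_N\lesssim K_h+K_{h+1}.
\end{equation}
If $\bar K_h$ is finite, then $g_j\to f$ locally in $\Omega$, and summation proves \eqref{approx}.

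Thus the usual $K$-functional $\inf_g(\|f-g\|_0+2^{-hN}\|g\|_N)$ lies between $K_h$ and $C\bar K_h$. By Young's inequality for sequences,
\begin{equation}\label{young}
\sum_{h\ge H}4^{hs}\bar K_h^2\lesssim\sum_{h\ge H}4^{hs}K_h^2\qquad\text{for every }H .
\end{equation}
This proves the first part of \eqref{equiv}. For the second, note that $K_j(f-g_h)$ is $O(\bar K_h)$ for $j\le h$, and $O(K_j+2^{(h-j)N}K_h)$ for $j>h$.
\end{proof}

\begin{corollary}\label{c:embed}
Let $\|f\|_*=\|f\|_{C^1(\bar\Omega)}+\|r^{1/2}\nabla^2f_1\|_{L^\infty}+\|r\nabla^2f_2\|_{L^\infty}$. Then
\[
\|f\|_*+2^{\theta h}\|f-g_h\|_*+2^{(2+\theta)h}\|f-g_h\|_{L^\infty(\Omega)}\lesssim\|f\|_s .
\]
In particular, a state in $\bfH^s$ satisfies $A+B+\|\nabla r\|_{C^{1/2}}\lesssim\|u\|_s$.
\end{corollary}

\begin{proof}
Apply \eqref{bern} to the differences in \eqref{pieces}, with $g=0$. The right side is $O(2^{-(2+\theta)h}\ell_h^{-j}\|f\|_s)$, and we can sum over $h$. The H\"older bound follows by integrating $|\nabla^2r|\lesssim d_\Omega^{-1/2}\|u\|_s$ along the cones.
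\end{proof}

\subsection{The state space}
The interior $K$-functional does not notice a small change of the domain. Indeed, let $r,r'$ be admissible, with $\|r-r'\|_{L^\infty}\le c4^{-h}$ for a small $c=c(M)$. Then $|d_\Omega-d_{\Omega'}|\lesssim c4^{-h}$. Hence $\Omega_h\subset\Omega'_{h+1}$, and $r\approx r'$ in $\Omega_h$. Therefore
\begin{equation}\label{compare}
K_h(f)\lesssim\|f-f'\|_{0,\Omega_h}+K'_{h+1}(f'),
\end{equation}
where $K'$ is the functional associated to $r'$.

\begin{proposition}\label{p:states}
Let $u$ be $(M,X)$-admissible with $\|u\|_s\le L$. For $h$ large in terms of $M$ and $L$, there is a smooth $(2M,X)$-admissible state $u^h$, with domain $\Omega^h$, such that $A(u^h)\le A(u)+1$, $\|r^h-r\|_{L^\infty}=o(4^{-h})$, and
\[
\|u-u^h\|_{0,\Omega\cap\Omega^h}\lesssim\bar K_h(u),\qquad\|u^h\|_N\lesssim2^{hN}K_h(u),\qquad\|u^h\|_s\lesssim1 .
\]
The constants, and the rate in $o(\cdot)$, depend on $M$ and $L$.
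\end{proposition}

\begin{proof}
Let $g_h=(\tilde r,\tilde v)$ be the regularization of $u$. By Corollary~\ref{c:embed}, in $\Omega$ we have $\tilde r-r=o(4^{-h})$, $\|g_h-u\|_{C^1}=o(1)$ and $|\nabla^2\tilde r|\lesssim r^{-1/2}$. Since $g_h$ is a Stein extension from $\Omega_h$, it follows that $|\nabla\tilde v|\lesssim1$ and $|\nabla^2\tilde r|\lesssim2^h$ in all of $\R^d$. Thus
\[
\nabla\tilde r(y)=\nabla r(x)+o(1)\qquad\text{for }x\in\bar\Omega,\quad|x-y|\le4^{-h}.
\]
By \eqref{cone} we have $X\cdot\nabla r\gtrsim1$ on $\Gamma$. As $\nabla r\in C^{1/2}$, this persists in a layer of fixed thickness. For $x$ in that layer, the equation $\tilde r(x+\tau X(x))=r(x)$ has exactly one solution with $|\tau|\le4^{-h}$. It satisfies $\tau=o(4^{-h})$ and, by implicit differentiation, $\nabla\tau=o(1)$.

Cut off $\tau$ away from $\Gamma$, and extend $\tau X$ to $\R^d$. We obtain a map $\Phi=\mathrm{id}+\tau X$ with $\tilde r\circ\Phi=(1+o(1))r$ in $\Omega$. Let $u^h$ be the restriction of $g_h$ to $\Omega^h=\Phi(\Omega)$. It is a smooth state, and it is $(2M,X)$-admissible by Lemma~\ref{l:geom}.

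The bounds for $A(u^h)$ and $r^h-r$ are now clear. The next two follow from Proposition~\ref{p:approx}, since $r^h\lesssim R_h$ and $\|u^h\|_0\lesssim1\lesssim\|u\|_{0,\Omega_h}\le2^{hN}K_h(u)$. Finally, $K_j(u^h)\lesssim K_{j+1}(u)+\bar K_h(u)$ for $j<h$ by \eqref{compare}, while $K_j(u^h)\lesssim2^{(h-j)N}K_h(u)$ for $j\ge h$. So \eqref{equiv} bounds $\|u^h\|_s$.
\end{proof}

\begin{lemma}\label{l:conv}
Let $u_n,u\in\bfH^s$ be $(M,X)$-admissible, with $r_n\to r$ uniformly. Then $u_n\to u$ in $\bfH^s$ if and only if $v_n\to v$ locally uniformly in $\Omega$ and
\begin{equation}\label{tails}
\lim_{H\to\infty}\ \sup_n\sum_{h\ge H}4^{hs}K_h(u_n)^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
A fixed smooth $g$ has $K_h(g)\le C_g2^{-hN}$ on all these domains. So necessity follows from \eqref{equiv} and Corollary~\ref{c:embed}.

Conversely, use \eqref{equiv} to pick a smooth $g$ with $\|u-g\|_s\le\epsilon$. For each fixed $h$, \eqref{compare} gives $\limsup_nK_h(u_n-g)\lesssim K_{h+1}(u-g)$. The functions $u_n-g$ also satisfy \eqref{tails}. Hence $\limsup_n\|u_n-g\|_s\lesssim\epsilon$.
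\end{proof}

\subsection{Integer exponents}
The next lemma serves only to reconcile the two definitions of the spaces. We write $\M$ for the Hardy--Littlewood maximal operator, applied to functions extended by zero.

\begin{lemma}\label{l:integer}
For integers $0<m<N$, the norm \eqref{norm} satisfies $\|f\|_m^2\approx\sum_h4^{hm}K_h(f)^2$.
\end{lemma}

Proposition~\ref{p:approx} is valid for all $0<s<N$. So the lemma says that $\H^m=(\H^0,\H^N)_{m/N,2}$, and by reiteration the scale does not depend on $N$.

\begin{proof}
Take Whitney cubes $Q$ of side $l_Q$, and a subordinate partition of unity $\chi_Q$. Take a mollifier $\varphi$ whose moments of orders $1,\dots,N$ vanish. In $K_h$ we use
\[
g=\sum_Q\chi_Q\,\varphi_{t_Q}*f,\qquad t_Q=c2^{-h}l_Q^{1/2},
\]
where only cubes with $l_Q\gtrsim4^{-h}$ matter, so that $t_Q\ll l_Q$. The map $f\mapsto g$ preserves polynomials of degree less than $m$. On an enlarged cube $Q^*$ we may therefore subtract such a polynomial, apply Poincar\'e's inequality, and cut off. Plancherel's theorem then gives
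\[
\sum_{h:\ 4^{-h}\lesssim l_Q}t_Q^{-2m}\big(\|f-g\|_{L^2(Q)}^2+t_Q^{2N}\|\nabla^Ng\|_{L^2(Q)}^2\big)\lesssim\|\nabla^mf\|_{L^2(Q^*)}^2 .
\]
Multiply by $l_Q^{a+m}$ and sum over $Q$. Since also $\|g\|_{0,\Omega_h}\lesssim\|f\|_0$, we get $\sum4^{hm}K_h^2\lesssim\|f\|_m^2$.

For the converse, \eqref{cone} and \eqref{taylor} with $\ell=\ell_h(x)$ give, for $0<j<N$,
\[
r^{\frac{a+j}2}|\nabla^jF|\lesssim2^{hj}\M\big(r^{\frac a2}F\big)+2^{h(j-N)}\M\big(r^{\frac{a+N}2}\nabla^NF\big).
\]
By \eqref{pieces}, the functions $F_h=g_{h+1}-g_h$ thus satisfy $\|F_h\|_j\lesssim2^{h(j-m)}b_h$ for $0\le j\le N$, where $b_h=2^{hm}(K_h+K_{h+1})$. For $l\le h$, one integration by parts and \eqref{hardy} give
\[
\Big|\int d_\Omega^{a+m}\,\nabla^mF_h\cdot\nabla^mF_l\,dx\Big|\lesssim\|F_h\|_{m-1}\|F_l\|_{m+1}\lesssim2^{l-h}b_hb_l .
\]
Hence $f=g_{h_1}+\sum F_h$ satisfies $\|f\|_m^2\lesssim\sum b_h^2$.
\end{proof}

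\section{Difference bounds and uniqueness}\label{s:diff}

Let $u_1,u_2$ be $(M,X)$-admissible, and let $A$ be the larger of their two control parameters. Put $\nu=r_1-r_2$, $w=v_1-v_2$, $r_-=\min(r_1,r_2)$ and $r_+=\max(r_1,r_2)$. We define
\[
\E(u_1,u_2)=\int_{\R^d}\Big(\frac12r_-^\alpha|w|^2+G\Big)dx,\qquad
G=\int_{r_-}^{r_+}(\tau^\alpha-r_-^\alpha)\,d\tau\approx r_+^{\alpha-1}\nu^2 .
\]
The velocities enter only where both are defined. In any region where $r_1\approx r_2$, the integrand is comparable to that of $\|u_1-u_2\|_0^2$.

\subsection{Comparison of the functionals}

\begin{lemma}\label{l:E}
a) We have $\|\nu\|_{L^\infty}^{d+2+\alpha}\lesssim_A\E$.

b) If $\|\nu\|_{L^\infty}\le c(M)$, then $\E\lesssim D$ and $\E\lesssim\|u_1-u_2\|_{0,\Omega_1\cap\Omega_2}^2$, with the norm weighted by $r_1$.

c) We have $D\lesssim\E$, with a constant depending also on $A$ and $\|w\|_{C^{1/2}}$.
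\end{lemma}

\begin{proof}
Part (a) holds because $G\gtrsim|\nu|^{2+\alpha}$ and $\nu$ is Lipschitz. If $\|\nu\|_{L^\infty}>c$, then (a) gives $\E\gtrsim_A1$, and (c) is trivial. So assume that $\|\nu\|_{L^\infty}\le c$.

Away from the boundaries all weights are comparable. Near them we work on a vertical line, which meets the two domains in $z>0$ and $z>-b$, with $b\geq0$ small. Here $r_-\approx z_+$ and $r_+\approx z+b$, so the weights are comparable for $z>b$. On $(0,c'b)$, with $c'$ small, we have $|\nu|\approx b$. It follows that
\[
\int_{-b}^bG\,dz\approx\int_0^br_\pm^{\alpha-1}\nu^2\,dz\approx b^{\alpha+2}.
\]
This proves (b), as $r_-^\alpha$ is the smallest of the weights for $w$. For (c) it remains to note that
\[
\int_0^br_+^\alpha|w|^2\,dz\lesssim\int_b^{2b}r_-^\alpha|w|^2\,dz+b^{\alpha+2}\|w\|_{C^{1/2}}^2 .\qedhere
\]
\end{proof}

\subsection{The relative energy estimate}

\begin{proposition}\label{p:diff}
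If two solutions are $(M,X)$-admissible at each time, with a common $X$, then
\[
\frac d{dt}\E\lesssim_A(1+\Lip v_1+\Lip v_2)\,\E .
\]
\end{proposition}

\begin{proof}
The functions $\rho_j=r_j^\alpha$ satisfy $\partial_t\rho_j+\dv(\rho_jv_j)=0$. They belong to $W^{1,1}$, because $r_j^{\alpha-1}$ is integrable. This justifies the computations below almost everywhere.

Consider the set $\{r_1\le r_2\}$. There $(\partial_t+v_1\cdot\nabla)w=-\nabla\nu-(w\cdot\nabla)v_2$, so
\[
\partial_t\big(\tfrac12\rho_1|w|^2\big)+\dv\big(\tfrac12\rho_1|w|^2v_1\big)=-\rho_1w\cdot\nabla\nu-\rho_1w\cdot(w\cdot\nabla)v_2 .
\]
Next, $dG=\nu\,d\rho_1+(\rho_2-\rho_1)\,dr_2$, and
\[
(\partial_t+v_2\cdot\nabla)\rho_1=-\dv(\rho_1w)-\rho_1\dv v_2,\qquad(\partial_t+v_2\cdot\nabla)r_2=-\kappa r_2\dv v_2 .
\]
As $G$ is homogeneous of degree $\alpha+1$ in $(r_1,r_2)$, we have $\nu\rho_1+\kappa r_2(\rho_2-\rho_1)=(1+\kappa)G$. Therefore
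\[
\partial_tG+\dv(Gv_2)=-\nu\dv(\rho_1w)-\kappa G\dv v_2 .
\]
When the two identities are added, the first terms on the right combine to $-\dv(\rho_1\nu w)$. On $\{r_1>r_2\}$ the same holds with the indices exchanged.

Let $e$ be the integrand of $\E$, and let $v_+$ be the velocity of the solution with the larger $r$. The flux
\[
J=\tfrac12r_-^\alpha|w|^2v_1+Gv_++r_-^\alpha\nu w
\]
has compact support. It lies in $W^{1,1}_x$, because $G$ vanishes where $v_+$ jumps. On $\{r_1\le r_2\}$ it is the flux just found. On $\{r_1>r_2\}$ it differs from the corresponding flux by $\frac12r_-^\alpha|w|^2w$. Hence
\[
|\partial_te+\dv J|\lesssim(\Lip v_1+\Lip v_2)\,e+A\,r_-^{\alpha-1}|w|^3\,\mathbf 1_{\Omega_1\cap\Omega_2}.
\]
Now integrate. Hardy's inequality \eqref{hardy} in $\Omega_1\cap\Omega_2$, with $p=1$ and $f=|w|^3$, gives
\[
\int_{\Omega_1\cap\Omega_2}r_-^{\alpha-1}|w|^3\,dx\lesssim\big(\|\nabla w\|_{L^\infty}+\|w\|_{L^\infty}\big)\int r_-^\alpha|w|^2\,dx .\qedhere
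\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Part (b) follows from Proposition~\ref{p:diff}, Gronwall's inequality and Lemma~\ref{l:E}. For (a), suppose that two solutions agree at some time. Their common value is a state, by the remark after Lemma~\ref{l:geom}. By that lemma they remain admissible with a common $(M,X)$ a little longer, and there $\E=0$. The set of times at which they agree is also closed, so they agree throughout.
\end{proof}

\section{Energy estimates}\label{s:energy}

For use in the next section, we allow an evaporation rate $\epsilon\ge0$ and stop at a level $\delta\ge0$:
\begin{equation}\label{evap}
D_tr+\kappa r\dv v=-\epsilon,\qquad D_tv+\nabla r=0\quad\text{in }\Omega_t,\qquad r=\delta\quad\text{on }\Gamma_t .
\end{equation}
Here $u$ is smooth and $r-\delta$ is $(M,X)$-admissible. The norms and $B$ are still computed with $r$. The bounds \eqref{cone}--\eqref{taylor-u} and Lemma~\ref{l:point}(a) hold uniformly in $0\le\delta\le1$.

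\subsection{The energy identity}
For $n\ge1$ let $\sigma=\alpha+n$, so that $\kappa\sigma=1+n\kappa$. Define
\[
e_n=\frac12r^{\sigma-1}|\nabla^nr|^2+\frac{r^\sigma}{2\sigma}\Big(|\nabla^nv|^2+n\kappa\,|\nabla^{n-1}\dv v|^2\Big),
\]
where the norms of tensors are sums over ordered strings of indices. With $e_0=\frac12r^\alpha|v|^2+\frac{\alpha}{\alpha+1}r^{\alpha+1}$, we set
\[
E_0=\int_\Omega e_0\,dx,\qquad E_n=\int_\Omega(e_0+e_n)\,dx .
\]
The equivalence $E_n\approx\|u\|_n^2$ is immediate.

Differentiating \eqref{evap} $n$ times produces, besides the main terms, linear combinations $f$ and $g$ of the products
\begin{equation}\label{fg}
f:\ \ \nabla^ir\,\nabla^jv\quad(2\le i\le n),\qquad\quad g:\ \ \nabla^iv\,\nabla^jv\quad(1\le i\le n),\qquad\quad i+j=n+1 .
\end{equation}

\begin{lemma}\label{l:identity}
There is a vector field $J_n$ with $|J_n|\lesssim r^{1/2}e_n$ such that
\[
D_te_n+\dv J_n\lesssim|\nabla v|\,e_n+e_n^{1/2}\big(r^{\frac{\sigma-1}2}|f|+r^{\frac\sigma2}|g|\big).
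\]
\end{lemma}

\begin{proof}
For a string $I$ of $n-1$ indices, write $\phi=\partial_Ir$ and $U=\partial_Iv$. We sum over $I$ and over repeated indices. Apply $\partial_k\partial_I$ to \eqref{evap}, and omit for the moment the terms \eqref{fg}. We get
\begin{align*}
\partial_k\phi\,D_t\partial_k\phi&=-\partial_k\phi\,\big(\kappa r\,\partial_k\dv U+\partial_lr\,\partial_kU^l+n\kappa\,\partial_kr\dv U\big),\\
D_t\partial_kU^l&=-\partial_k\partial_l\phi .
\end{align*}
The factor $n$ appears because any of the $n$ derivatives may fall on $r$ in $r\dv v$. The resulting terms are equal after contraction with the symmetric tensor $\nabla^nr$.

If the weights are not differentiated, the contribution to $-D_te_n$ is therefore
\begin{multline*}
\kappa r^\sigma\partial_k\phi\,\partial_k\dv U+r^{\sigma-1}\partial_k\phi\,\big(\partial_lr\,\partial_kU^l+n\kappa\,\partial_kr\dv U\big)\\
+\frac{r^\sigma}\sigma\big(\partial_k\partial_l\phi\,\partial_kU^l+n\kappa\,\Delta\phi\dv U\big).
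\end{multline*}
Since $(1+n\kappa)/\sigma=\kappa$, this is exactly the divergence of
\[
J_n^l=\frac{r^\sigma}{\sigma}\big(\partial_k\phi\,\partial_kU^l+n\kappa\,\partial_l\phi\dv U\big).
\]
The weights are positive powers of $r$, and $D_tr\le\kappa r|\dv v|$. So they contribute at most $C|\nabla v|e_n$ to $D_te_n$. The omitted terms give the rest.
\end{proof}

At order zero, a direct computation gives
\begin{equation}\label{zero}
D_te_0+e_0\dv v+\dv J_0=-\epsilon\,\partial_re_0\le0,\qquad J_0=\frac{r^{\alpha+1}v}{\alpha+1},\qquad|J_0|\lesssim r^{1/2}e_0 .
\end{equation}

\subsection{The product estimate}

\begin{lemma}\label{l:product}
We have $\|r^{\frac{\sigma-1}2}f\|_{L^2}+\|r^{\frac\sigma2}g\|_{L^2}\lesssim B\|u\|_n$.
\end{lemma}

\begin{proof}
Terms with a factor $\nabla v$ are trivial, so let $2\le i,j\le n-1$. Put
\[
F=\|u\|_0+r^{-\frac{\sigma-1}2}\M\big(r^{\frac{\sigma-1}2}|\nabla^nr|+r^{\frac\sigma2}|\nabla^nv|\big).
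\]
The maximal theorem gives $\|r^{(\sigma-1)/2}F\|_{L^2}\lesssim\|u\|_n$. So it suffices to prove
\begin{equation}\label{ptwise}
|\nabla^ir||\nabla^jv|+r^{\frac12}|\nabla^iv||\nabla^jv|\lesssim BF .
\end{equation}
Fix $x$, let $\ell\le\ell_0$, and write $R=r(x)+\ell$. Split the remainder in \eqref{taylor} into dyadic shells $|x-y|\approx\tau$, and use \eqref{cone}. For $\nabla^ir$ the remainder is $O(\ell^{n-i}F)$. For $\nabla^jv$ it is at most a constant times
\[
\sum_{\tau\lesssim\ell}\tau^{n-j}(r+\tau)^{-\frac12}F\lesssim\ell^{n-j}R^{-\frac12}F .
\]
Together with \eqref{taylor-u}, this gives, for all $2\le m\le n-1$,
\[
R^{-\frac12}|\nabla^mr|+|\nabla^mv|\lesssim\ell^{1-m}\big(B+\ell^{n-1}R^{-\frac12}F\big).
\]
Suppose that $\ell^{n-1}R^{-1/2}F=B$ for some $\ell\le\ell_0$. Then the left side of \eqref{ptwise} is $O(R^{1/2}\ell^{1-n}B^2)=O(BF)$. If there is no such $\ell$, then $F\lesssim B$. In that case \eqref{taylor} with $\ell=\ell_0$ bounds each factor by $CF$, and \eqref{ptwise} follows again.
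\end{proof}

\subsection{The energy bound}
The next statement contains Theorem~\ref{t:energy}, as the case $\epsilon=\delta=0$.

\begin{proposition}\label{p:energy}
There is a constant $C_n$ such that, if
\begin{equation}\label{outflow}
\epsilon\ge C_n\big(\delta^{1/2}\|\nabla r\|_{L^\infty}+\delta\|\nabla v\|_{L^\infty}\big),
\end{equation}
then smooth solutions of \eqref{evap} satisfy $\frac d{dt}E_n\lesssim BE_n$, uniformly in $\epsilon$ and $\delta$.
\end{proposition}

\begin{proof}
Relative to the gas, $\Gamma_t$ moves inward with speed $(\epsilon+\kappa\delta\dv v)/|\nabla r|$. Integrate Lemma~\ref{l:identity} and \eqref{zero} over $\Omega_t$. The boundary terms in $\frac d{dt}E_n$ are at most
\[
\int_{\Gamma_t}\Big(C\delta^{1/2}-\frac{\epsilon+\kappa\delta\dv v}{|\nabla r|}\Big)(e_0+e_n)\,dS ,
\]
which is nonpositive by \eqref{outflow}. Lemma~\ref{l:product} bounds the interior terms.
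\end{proof}

\section{Construction of regular solutions}\label{s:regular}

\begin{proposition}\label{p:smooth}
A smooth $(M,X)$-admissible state $u_0$ generates a smooth solution on an interval $[0,T]$, where $T$ depends only on $M$ and $\|u_0\|_N$. This solution can be continued smoothly as long as it is uniformly admissible and $\int B\,dt$ is finite.
\end{proposition}

We use the following classical theorem \cite{Ka,Ma}. Consider a symmetrizable quasilinear hyperbolic system with smooth coefficients on a torus, and let $N>d/2+1$. Then smooth data generate a smooth solution on a time interval whose length depends only on the $H^N$ norm of the data, and the solution obeys an $H^N$ bound with the same dependence.

\begin{proof}
We solve \eqref{evap} with $\delta=\epsilon^3$ and data $(r_0+\delta,v_0)$ in $\Omega_0$, and then let $\epsilon\to0$. For small $\epsilon$ we have $E_N(0)\lesssim\|u_0\|_N^2$. Write $q=r-\delta$.

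\medskip
\emph{1. Uniform bounds.}
Suppose that we have a smooth solution on $[0,T']$, for which $q$ is $(4M,X)$-admissible and $E_N\le4E_N(0)$. By Lemma~\ref{l:point}(a), $u$ is bounded in $C^2$, uniformly in $\epsilon$. Thus $B$ is bounded, and \eqref{outflow} holds for small $\epsilon$. So $E_N(t)\le e^{Ct}E_N(0)$.

Since $|\nabla r|\gtrsim1$ on $\Gamma_t$, the $C^2$ bound also gives $|\nabla r|^2+q\gtrsim1$ in $\Omega_t$. Hence the field
\[
V=v+(\epsilon+\kappa\delta\dv v)\frac{\nabla r}{|\nabla r|^2+q}
\]
is uniformly bounded in $C^1$, and
\[
(\partial_t+V\cdot\nabla)q=-\Big(\kappa\dv v+\frac{\epsilon+\kappa\delta\dv v}{|\nabla r|^2+q}\Big)q=O(q).
\]
We apply Lemma~\ref{l:geom} to the flow of $V$. It follows that there is $T=T(M,\|u_0\|_N)$ such that, if $T'\le T$, then $q$ is $(2M,X)$-admissible and $E_N\le2E_N(0)$. Both assumptions are thereby improved.

\medskip
\emph{2. Existence for fixed $\epsilon$.}
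Suppose that the solution has been constructed up to a time $t_1\in[0,T)$. As $r\ge\delta$, Step 1 bounds $u(t_1)$ in $H^N(\Omega_{t_1})$ by a constant $C_\epsilon$. Extend $u(t_1)$ to a smooth function on a large torus, by Stein's theorem and a cutoff. Choose a smooth function $c\ge\delta/2$ with $c(r)=r$ for $r\ge\delta$, and solve
\[
D_tr+\kappa c(r)\dv v=-\epsilon,\qquad D_tv+\nabla r=0
\]
on the torus. This system becomes symmetric when the first equation is divided by $\kappa c(r)$. So it has a smooth solution, bounded in $H^N$, for a time $\tau_\epsilon$ independent of $t_1$.

Recall that $|\nabla r|\gtrsim1$ on $\Gamma_{t_1}$. After decreasing $\tau_\epsilon$, still independently of $t_1$, the surface $\Gamma_{t_1}$ therefore continues as a smooth part of the level set $\{r=\delta\}$, with $r>\delta$ in the region that it encloses. In this region we have a solution of \eqref{evap}. It joins the previous one smoothly, since the equations determine all time derivatives at $t_1$. Step 1 applies to the longer solution by continuity. After finitely many repetitions we reach the time $T$.

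\medskip
\emph{3. The limit.}
For each $n$, Proposition~\ref{p:energy} bounds $E_n$ on $[0,T]$, uniformly for all sufficiently small $\epsilon$. By Lemma~\ref{l:point}(a) and the equations, every space-time derivative of $u$ and of $V$ stays bounded as $\epsilon\to0$. The flows $\Phi^\epsilon$ of the fields $V$ are uniformly bi-Lipschitz. Along a subsequence, $\Phi^\epsilon$ and $u^\epsilon\circ\Phi^\epsilon$ converge in $C^\infty([0,T]\times\bar\Omega_0)$. The limit defines a smooth solution of \eqref{euler} with $r\approx d_{\Omega_t}$.

\medskip
Finally, under the hypotheses of the continuation statement, Theorem~\ref{t:energy} bounds $\|u\|_N$. So we can restart with a uniform time step, and the pieces agree by Theorem~\ref{t:unique}.
\end{proof}

\section{Rough solutions}\label{s:rough}

\subsection{Propagation of regularity}
The following estimate applies to any solution with controlled $A$ and $B$. No Sobolev regularity is assumed at positive times.

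\begin{proposition}\label{p:prop}
There is $\eta=\eta(M)>0$ with the following property. Let $u$ be a solution on $[0,T]$, with $(M,X)$-admissible data $u_0$ and $\|u_0\|_s\le L$. Suppose that for some $A_0\ge1$,
\begin{equation}\label{hyp}
A(t)\le A_0,\qquad\int_0^T(A_0+B)\,dt\le\eta .
\end{equation}
Then $u(t)$ is $(2M,X)$-admissible, and
\begin{equation}\label{prop}
K_h(u(t))\le C\bar K_h(u_0)\quad\text{for }h\ge h_0,\qquad\|u(t)\|_s\le C,
\end{equation}
where $C$ and $h_0$ depend only on $M$, $A_0$ and $L$.
\end{proposition}

\begin{proof}
Admissibility follows from Lemma~\ref{l:geom}. For a fixed large $h$, let $u^h$ be the smooth solution whose data is the regularization of $u_0$ from Proposition~\ref{p:states}. Denote its control parameters by $A^h$ and $B^h$. Write $\bar K_h=\bar K_h(u_0)$, which is $O(2^{-hs}L)$. With $C_1=C_1(M)\ge2$ to be chosen, we make the bootstrap assumption
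\begin{equation}\label{boot}
A^h\le2C_1A_0,\qquad\int_0^t(A^h+B^h)\,dt'\le\eta_0(2M).
\end{equation}
While it holds, $u^h$ is $(4M,X)$-admissible, and can be continued by Proposition~\ref{p:smooth}.

\medskip
\emph{1. Consequences of \eqref{boot}.}
In this step, constants depend on $M$, $A_0$ and $L$. Theorem~\ref{t:energy}, Proposition~\ref{p:diff} and Lemma~\ref{l:E}(b) propagate the bounds of Proposition~\ref{p:states}:
\begin{equation}\label{two}
2^{-hN}\|u^h(t)\|_N+\E(u(t),u^h(t))^{1/2}\lesssim\bar K_h\lesssim2^{-hs}.
\end{equation}
Since $s>d+2+\alpha$, Lemma~\ref{l:E}(a) gives $\|r-r^h\|_{L^\infty}=o(4^{-h})$. Thus $r\approx r^h$ wherever either of them is $\gtrsim4^{-h}$. We may then take $g=u^h(t)$ in the definition of $K_h(u(t))$. This gives the first bound in \eqref{prop}, for as long as \eqref{boot} holds.

\medskip
\emph{2. Closing the bootstrap.}
In this step, implicit constants depend only on $M$, while $o(1)$ tends to zero as $h\to\infty$ at a rate depending on $M$, $A_0$ and $L$. Let $x$ be a point in the domain of $u^h(t)$, and compute $R_h$ and $\ell=\ell_h(x)$ from $r^h$. On the ball $B_{x,\ell}$ we have $r\approx r^h\approx R_h(x)$. So $P=P_{x,\ell}$ can be applied to $u$. By \eqref{bern} with $f=u^h$ and $g=u$, and by \eqref{two}, at the point $x$ we have
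\[
|v^h-Pv|+|\nabla(v^h-Pv)|+2^h|\nabla(r^h-Pr)|+2^{-h}|\nabla^2(r^h-Pr)|=o(1).
\]
The polynomials $Pr$ and $Pv$ are controlled by $A_0$ and $B$, through \eqref{taylor} and \eqref{taylor-u}. For large $h$ we obtain
\[
|v^h|+|\nabla r^h|\lesssim A_0,\qquad|\nabla v^h|\lesssim B+1,\qquad|\nabla^2r^h|\lesssim2^h(B+1).
\]
In the same way, subtracting an affine function from $r$, we get for almost every $x'\in B_{x,\ell}$
\[
|\nabla r^h(x)-\nabla r(x')|\lesssim(B+1)R_h(x)^{1/2}.
\]
Now consider the quotient in the definition of $B^h$. If $|x-y|\le4^{-h}$, it is $O(B+1)$ by the bound for $\nabla^2r^h$. If $|x-y|>4^{-h}$, it is $O(B+1)$ by the last display, applied at both points. We conclude that
\[
A^h\le C_1A_0,\qquad B^h\le C_1(A_0+B)
\]
for a suitable $C_1(M)$. With $\eta=\eta_0(2M)/(4C_1)$, this improves \eqref{boot} by a factor $2$. So \eqref{boot} holds on all of $[0,T]$.

\medskip
For $h<h_0$ we simply use $K_h(u(t))\le\|u(t)\|_0\lesssim A_0$. The second bound in \eqref{prop} now follows from \eqref{equiv} and \eqref{young}.
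\end{proof}

\subsection{Existence}
We turn to the proof of Theorem~\ref{t:lwp}. Let $u_0^l$ be the regularized data from Proposition~\ref{p:states}. They are $(2M,X)$-admissible and uniformly bounded in $\H^s$. Choose $A_0=A_0(M,L)$ with $A(u_0^l)\le A_0-1$, and let $u^l$ be the corresponding smooth solutions.

As long as $u^l$ satisfies \eqref{hyp} with $\eta(2M)$, Proposition~\ref{p:prop} bounds $\|u^l\|_s$ in terms of $M$ and $L$. Corollary~\ref{c:embed} then bounds $B$, as well as the right sides of
\[
D_tv=-\nabla r,\qquad D_t\partial_kr=-\partial_kv\cdot\nabla r-\kappa\,\partial_kr\dv v-\kappa r\,\partial_k\dv v .
\]
Hence $A(t)\le A(0)+Ct$ and $B\le C$, so \eqref{hyp} holds with strict inequalities up to a time $T=T(M,L)$. By continuity and Proposition~\ref{p:smooth}, all $u^l$ exist on $[0,T]$ with these bounds.

The functions $r^l$ are uniformly Lipschitz on $[0,T]\times\R^d$, so a subsequence converges uniformly to some $r$. The $v^l$ are uniformly Lipschitz in $(t,x)$ on compact subsets of $\{r>0\}$, so a further subsequence converges locally uniformly there. The limit $u$ is a solution with data $u_0$, and it inherits \eqref{hyp}. Proposition~\ref{p:prop}, applied to $u$ itself, shows that $u(t)$ is $(2M,X)$-admissible and bounded in $\H^s$. In particular $v\in C^1_x$, and Theorem~\ref{t:unique} gives uniqueness and weak Lipschitz dependence.

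\subsection{Continuous dependence}
Let $u_{0,n}\to u_0$ in $\bfH^s$. These data have common bounds $M$ and $L$, so the solutions exist on a common interval $[0,T]$, with uniform bounds. Let $t_n\to t$ in this interval.

By dominated convergence, $\E(u_{0,n},u_0)\to0$. Proposition~\ref{p:diff} then gives $\E(u_n(t_n),u(t_n))\to0$. In view of the uniform Lipschitz bounds, $r_n(t_n)\to r(t)$ uniformly and $v_n(t_n)\to v(t)$ locally uniformly. Moreover, for $H\ge h_0$, \eqref{prop} and \eqref{young} give
\[
\sum_{h\ge H}4^{hs}K_h(u_n(t_n))^2\lesssim\sum_{h\ge H}4^{hs}K_h(u_{0,n})^2 .
\]
By Lemma~\ref{l:conv}, the right side tends to zero as $H\to\infty$, uniformly in $n$. The same lemma now shows that $u_n(t_n)\to u(t)$ in $\bfH^s$. Taking $u_{0,n}=u_0$ proves that $u\in C([0,T];\bfH^s)$. This completes the proof of Theorem~\ref{t:lwp}.

\subsection{Continuation}
It remains to prove Theorem~\ref{t:cont}. Let $u\in C([0,T);\bfH^s)$, with $A\le A_0$ and $B\in L^1(0,T)$. As $t\to T$, the flow $\Phi_t$ converges in $C^1(\bar\Omega_0)$ to a bi-Lipschitz map, and $(r(t)\circ\Phi_t)/r_0$ converges uniformly to a function bounded above and below. So the limit of $r(t)$ is admissible. By Lemma~\ref{l:geom}, $u(t)$ is $(M,X)$-admissible for a fixed pair $(M,X)$ and all $t$ close to $T$.

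Choose such a time $T_0$ with $\int_{T_0}^T(A_0+B)\,dt\le\eta(M)$. Proposition~\ref{p:prop}, started at $T_0$, bounds $\|u(t)\|_s$ on $[T_0,T)$. The existence time in Theorem~\ref{t:lwp} is then uniform for the data $u(t)$, $t\in[T_0,T)$, and the solution extends past $T$. \qed

\end{document}
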